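\documentclass[11pt]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)},itemsep=0pt}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On the Generalized Earth--Moon Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1959, Ringel asked for the largest chromatic number of a union of two planar graphs. In 2000, Jackson and Ringel conjectured that if the plane is replaced by the orientable surface of genus $g\ge1$, then the answer is $\lfloor(13+\sqrt{73+96g})/2\rfloor$. They also asked for the answer for $M$ copies of an arbitrary surface $S$.

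We prove their conjecture for all large $g$, and answer their question for all but finitely many pairs $(M,S)$ in which $S$ is not the sphere. We also prove the 1990 conjecture of Cabaniss and Jackson on the bigenus of large complete graphs. These results follow from one theorem: a large $n$-vertex graph of minimum degree at least $(3/4+\eps)n$ splits into subgraphs that embed in any prescribed surfaces $S_1,\dots,S_M$, unless Euler's formula forbids it. In particular, such a graph $G$ has thickness exactly $\lceil e(G)/(3n-6)\rceil$. The constant $3/4$ is best possible. Our proof adapts the approach of Henderson and Postle to the Hypergraph Nash-Williams' Conjecture, in which absorbers are embedded using their rooted partite structure.
\end{abstract}

\section{Introduction}

Coloring maps on surfaces is among the oldest topics in graph theory. In 1890, Heawood~\cite{Hea} bounded the number of colors needed on each surface other than the sphere. The Map Color Theorem of Ringel and Youngs (see~\cite{R74}) shows that his bound is attained except on the Klein bottle. In 1959, Ringel~\cite{R59} proposed a variant in which every country on the Earth has a colony on the Moon, and the two must receive the same color. This \emph{Earth--Moon problem} is still open, but on other surfaces there is a natural candidate for the answer.

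Let $h(S)$ denote the Euler genus of a surface $S$. We say that a graph $G$ \emph{embeds in $(S_1,\dots,S_M)$} if it is the edge-disjoint union of graphs $G_1,\dots,G_M$, where $G_i$ embeds in $S_i$. If $G$ has $n\ge3$ vertices, then Euler's formula forces
\begin{equation}\label{eq:euler}
e(G)\le 3\sum_{i=1}^M\big(n-2+h(S_i)\big).
\end{equation}
Let $\chi(S_1,\dots,S_M)$ be the largest chromatic number of a graph that embeds in $(S_1,\dots,S_M)$, and put $h:=\sum_i h(S_i)$. When $h\ge M$, Heawood's argument gives
\begin{equation}\label{eq:heawood}
\chi(S_1,\dots,S_M)\le H(M,h):=\left\lfloor\frac{6M+1+\sqrt{(6M+1)^2+24(h-2M)}}{2}\right\rfloor .
\end{equation}
Jackson and Ringel~\cite{JR} asked for the value of $\chi(S,\dots,S)$ for every surface $S$ and every $M$. For $M=2$ they conjectured that~\eqref{eq:heawood} is tight.

\begin{conj}[Jackson and Ringel~\cite{JR}]\label{conj:JR}
If $S$ is the orientable surface of genus $g\ge1$, then $\chi(S,S)=\lfloor(13+\sqrt{73+96g})/2\rfloor$.
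\end{conj}

The \emph{bigenus} of $G$ is the least genus of an orientable surface $S$ such that $G$ embeds in $(S,S)$.

\begin{conj}[Cabaniss and Jackson~\cite{CJ}]\label{conj:CJ}
For all sufficiently large $n$, the bigenus of $K_n$ is $\lceil(n^2-13n+24)/24\rceil$.
\end{conj}

\subsection{History of the Generalized Earth--Moon Problem}

Earlier work concerns two extremes. In the first, the surface is fixed and small while $M$ varies. The \emph{thickness} of a graph is the least number of planar graphs whose union it is. The thickness of $K_n$ was determined by Beineke and Harary~\cite{BH} and Alekseev and Gon\v{c}akov~\cite{AG}. Beineke~\cite{B69} found optimal decompositions of complete graphs for the projective plane, the torus and the double torus. Alexander~\cite{Al} answered the question of Jackson and Ringel for the nonorientable surface of Euler genus three.

In the second extreme, $M=2$ and the genus grows. For a long time, Conjectures~\ref{conj:JR} and~\ref{conj:CJ} were known in only a handful of cases. In 2021, Sun~\cite{Sun} found the first infinite family of complete graphs that split into two triangulations of the same orientable surface. Barajas and Sun~\cite{BS} found another in 2023. These families come from current graphs and lie in the residue classes $n\equiv13$ and $n\equiv21\pmod{24}$. To our knowledge they are the best previous results on the two conjectures.

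\subsection{Main Results}

Our main theorem covers both extremes and everything between them, and the host graph need not be complete.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that the following holds. Let $G$ be a graph on $n\ge n_0$ vertices with $\delta(G)\ge(3/4+\eps)n$, and let $S_1,\dots,S_M$ be any surfaces. Then $G$ embeds in $(S_1,\dots,S_M)$ if and only if~\eqref{eq:euler} holds.
\end{thm}

Note that $n_0$ depends on neither $M$ nor the surfaces. Taking $G=K_n$ gives the following.

\begin{cor}\label{cor:main}
Equality holds in~\eqref{eq:heawood} for all but finitely many tuples $(S_1,\dots,S_M)$ with $h\ge M$. In particular, $\chi(S,\dots,S)=H(M,Mh(S))$ for all but finitely many pairs $(M,S)$ with $S$ not the sphere, and Conjecture~\ref{conj:JR} holds for all large $g$. Moreover, Conjecture~\ref{conj:CJ} is true.
\end{cor}

Taking every $S_i$ to be the sphere determines the thickness of dense graphs.

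\begin{cor}\label{cor:thick}
Every graph $G$ as in Theorem~\ref{thm:main} has thickness $\lceil e(G)/(3n-6)\rceil$.
\end{cor}

The constant $3/4$ cannot be lowered in Theorem~\ref{thm:main} or Corollary~\ref{cor:thick}. This follows from a form of Graham's construction for triangle decompositions (see~\cite{DP}). Let $4\mid n$, and let $G$ be the join of two $(n/4-7)$-regular graphs on $n/2$ vertices. Then $\delta(G)=3n/4-7$ and $e(G)=3n^2/8-7n/2$. Take any surfaces for which~\eqref{eq:euler} holds with a difference of less than $3n$ between its sides. A bipartite graph in $S_i$ has at most $2(n-2+h(S_i))$ edges. So the surfaces can hold fewer than $\frac23(e(G)+3n)<n^2/4$ of the $n^2/4$ edges of the join.

\subsection{On the Novelty of Our Proof}

We treat Theorem~\ref{thm:main} as a problem in design theory. The outline is that of refined absorption, due to Delcourt and Postle~\cite{DPI}, as used by Henderson and Postle~\cite{HP}. The key idea of~\cite{HP} is that a rooted gadget may be too dense to embed one vertex at a time and yet have many embeddings, because it is built from partite layers. One projects out the roots and applies supersaturation and blow-up arguments to what remains. (For graphs, a related use of homomorphic images appears in~\cite{GKLMO}.)

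We use this idea twice. First, our absorbers consist of diagonal flips. They have rooted degeneracy at least five, so the greedy argument would need minimum degree $4n/5$. Their partite structure lowers this to $3n/4$. Second, we must attach many handles to surfaces that have no spare vertices. For this we project out all possible root sets at once. We obtain a small family of complete tripartite graphs that supplies suitable faces for every root set.

The other new ingredients are an omni-absorber that changes neither the surface nor its number of vertices, and a balancing lemma that puts every vertex of an irregular graph in almost the same number of planar pieces. Handles and flips are classical tools from the Map Color Theorem~\cite{R74}. Probabilistic packing methods were used to approximate the genus by R\"odl and Thomas~\cite{RT} and by Jing and Mohar~\cite{JM}.

\subsection{Notation and Definitions}

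Graphs are simple. Surfaces are compact, connected and without boundary. We fix a host graph $G$ with vertex set $V$, where $|V|=n$, and call the elements of $V$ \emph{labels}. Subgraphs of $G$ are identified with their edge sets. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. The Chernoff bound is used for sums of independent bounded variables and for hypergeometric variables.

\begin{definition}[Map and Sheet]
A \emph{map} is a graph cellularly embedded in a disjoint union of surfaces, with all faces bounded by cycles, together with a labeling of its vertices by $V$ that sends its edges injectively to edges of $G$. We identify these edges with their images. A label may occur on several vertices. If none does, the map is \emph{rainbow}. A \emph{sheet} is a connected map in which every label occurs exactly once.
\end{definition}

Faces of length three are \emph{triangles}, and longer faces are \emph{holes}. A hole of length $\ell$ has \emph{defect} $\ell-3$. The defect $\operatorname{def}(T)$ of a map $T$ is the sum over its holes, and $h(T)$ is the sum of the Euler genera of its components. Every sheet $T$ satisfies
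\begin{equation}\label{eq:sheet}
e(T)=3(n-2+h(T))-\operatorname{def}(T).
\end{equation}

We use four kinds of connected rainbow maps.
\begin{itemize}[itemsep=0pt]
\item A \emph{tetrahedron} is $K_4$ on the sphere.
\item A \emph{bipyramid} is a cycle of length $2s$ with two \emph{apexes} joined to all of its vertices, on the sphere. The even constant $s$ is chosen later.
\item A \emph{capped polygon} is a sphere with one hole $v_1\dots v_\ell$, where $\ell\in\{4,5\}$. It has two further vertices: $c$ is adjacent to $v_1,\dots,v_4$, and $c'$ is adjacent to $c,v_4,\dots,v_\ell,v_1$.
\item A \emph{$t$-block} is $K_{t,t,t}$ on vertices $x_i,y_i,z_i$ $(i\in\mathbb Z_t)$, with oriented faces $(x_i,y_j,z_{i+j})$ and $(y_j,x_i,z_{i+j+1})$. This classical triangulation (see~\cite{W}) is orientable and has Euler genus $(t-1)(t-2)$.
\end{itemize}
Tetrahedra, capped polygons and $t$-blocks are called \emph{pieces}. The \emph{ports} of a block are its faces with $i=j$. The ports of any other piece are all of its triangles. Every vertex of a piece is on at least one and at most seven ports.

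\section{Proof Overview}

We build one sheet on each surface $S_i$ in four steps.
\begin{enumerate}[label=(\arabic*)]
\item Reserve a sparse subgraph $X$ of $G$.
\item Find an omni-absorber for $X$, made of capped polygons, and place it in sheets.
\item Decompose almost all other edges into blocks. Some blocks supply genus. The rest are cut into bipyramids, which are sorted into almost spanning families.
\item Use edges of $X$ to complete all the sheets. Then draw the unused edges of $X$ in the holes of the omni-absorber.
\end{enumerate}
We now state the results needed for these steps.

\subsection{Rooted Partite Gadgets}

\begin{definition}[Rich]
Let $Y\subseteq G$. A set $Z\subseteq V$ is \emph{$\rho$-rich in $Y$} if
\begin{itemize}[itemsep=0pt]
\item any four or fewer labels have at least $\rho|Z|$ common neighbors in $Z$, and
\item $Z$ has a partition such that every label in a part $Z_j$ has at least $\frac34|Z_j|+\rho|Z|$ neighbors in $Z_j$.
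\end{itemize}
The graph $Y$ is \emph{$\rho$-rich} if $V$ is $\rho$-rich in $Y$.
\end{definition}

A graph of minimum degree at least $(3/4+\rho)n$ is $\rho$-rich. Deleting a subgraph of maximum degree at most $\rho n/4$ from a $2\rho$-rich graph leaves a $\rho$-rich graph.

The next definition is our version of the rooted partite degeneracy of~\cite{HP}.

\begin{definition}[Foldable Gadget]
A \emph{gadget} is a graph with an independent set $R\subseteq V$ of \emph{roots}, possibly empty. An \emph{embedding} of it in $Y$ is an injective homomorphism to $Y$ that fixes $R$. The gadget is \emph{foldable} if its non-roots can be partitioned into independent sets $L_1,\dots,L_r$ such that each $L_i$ sends edges to at most four of the sets $\{u\}$ $(u\in R)$, $L_1,\dots,L_{i-1}$.
\end{definition}

A foldable gadget stays foldable if we attach another foldable gadget whose roots are existing vertices and whose other vertices are new. To see this, concatenate the two partitions.

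\begin{lem}[Rooted Embedding]\label{lem:embed}
For all $\rho>0$ and $C\ge1$ there is $K$ such that the following holds for large $n$ and $1/n\le\mu\le1/K$. Let $Y$ be $\rho$-rich. Consider at most $\mu n^2$ foldable gadgets, each with at most $C$ vertices, such that every label is a root of at most $\mu n$ of them. Then they have edge-disjoint embeddings in $Y$ such that every label is in at most $K\mu n$ of the images.
\end{lem}

\subsection{The Omni-Absorber Theorem}

\begin{thm}[Planar Omni-Absorber]\label{thm:omni}
For every $\eps>0$ there is $K$ such that the following holds whenever $1/n\ll\mu\ll\eps$. Let $\delta(G)\ge(3/4+\eps)n$, and let $X\subseteq G$ satisfy $\Delta(X)\le\mu n$ and $e(X)\ge n$. Let $k,e_0$ be integers with $e(X)/2\le k\le e(X)$ and $0\le e_0<3n$. Then $G\setminus X$ contains a family $\mc A$ of edge-disjoint capped polygons and a set $W$ of further edges such that
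\begin{enumerate}
\item every label is on at most $K\mu n$ members of $\mc A\cup W$;
\item the total defect of $\mc A$ is $|W|+k+e_0$;
\item for every set $X_0$ of $k$ edges of $X$, the edges of $W\cup X_0$ can be drawn, once each and without crossings, as diagonals of the holes of $\mc A$.
\end{enumerate}
\end{thm}

\subsection{Building and Gluing Sheets}

The first lemma completes a family of spheres to a sheet of small genus.

\begin{lem}[Sheet Lemma]\label{lem:sheet}
Let $1/n\ll\sigma,\rho\le1/10$. Let $T$ be a rainbow map, edge-disjoint from $Y$, each component of which is a sphere with one designated triangle. Suppose that the set $Z$ of labels missing from $T$ is $\rho$-rich in $Y$, that $|Z|\ge\sigma n$, and that $T$ has at most $\rho^2|Z|/100$ components.

Then on every surface $S$ with $h(S)\le2n^{3/4}$ there is a sheet that has the same holes as $T$ and consists of the edges of $T$ and some edges of $Y$. It uses at most $20$ edges of $Y$ at each label in $Z$, at most $3$ at each label on a designated triangle, and none at any other label.
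\end{lem}

\begin{cor}\label{cor:host}
Let $1/n\ll\mu\ll\nu\ll\rho\le1/10$, and let $Y$ be $\rho$-rich. Let $\mc P$ be a family of edge-disjoint tetrahedra and capped polygons outside $Y$, with every label on at most $\mu n$ of them. Consider at most $\nu n$ surfaces of Euler genus at most $2n^{3/4}$, and at least $\nu n/5$ of them if $\mc P\neq\emptyset$. Then there are edge-disjoint sheets of maximum degree at most $20$, one on each surface, which together consist of all edges of $\mc P$ and some edges of $Y$. Their holes are exactly those of $\mc P$.
\end{cor}

The second lemma raises the genus of sheets by gluing pieces into them. A \emph{port function} $\phi$ for a sheet assigns to each label $v$ a triangle $\phi(v)$ containing $v$. Its \emph{load} is $\max_w|\{v:w\in\phi(v)\}|$. The load is at most the maximum degree of the sheet plus one.

\begin{lem}[Gluing Lemma]\label{lem:glue}
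For every $\rho>0$ there is $C$ such that the following holds whenever $1/n\ll\lambda\ll\rho,1/D$ and $1/n\ll1/t$. Let $Y$ be $\rho$-rich. Let $T_1,\dots,T_M$ be sheets with port functions $\phi_1,\dots,\phi_M$ of load at most $D$, where $M\le n$. Let $\mc P$ be a family of pieces with every label on at most $\lambda n$ of them. Suppose that $Y$, the sheets and the pieces are pairwise edge-disjoint. Let $g_1,\dots,g_M$ be even integers, each equal to $0$ or at least $n^{2/3}$, such that
\[
\gamma:=\sum_ig_i-\sum_{P\in\mc P}h(P)\qquad\text{satisfies}\qquad C\sum_{P\in\mc P}v(P)\le\gamma\le\lambda n^2 .
\]
Then there are edge-disjoint sheets $T_1',\dots,T_M'$ such that
\begin{enumerate}
\item $h(T_i')=h(T_i)+g_i$, and $T_i'$ is orientable if and only if $T_i$ is;
\item together they consist of all edges of the $T_i$ and of $\mc P$, and a subgraph of $Y$ of maximum degree at most $\lambda^{1/3}n$;
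\item their holes are exactly those of the $T_i$ and of $\mc P$, and every triangle of $T_i$ outside the image of $\phi_i$ is a triangle of $T_i'$.
\end{enumerate}
\end{lem}

\subsection{Blocks and Bipyramids}

\begin{lem}\label{lem:blocks}
For all $\eps>0$ and $t$ there is $K$ such that the following holds for large $n$. Every graph on $V$ of minimum degree at least $(3/4+\eps)n$ decomposes into copies of $K_{t,t,t}$ and a graph of maximum degree at most $K$.
\end{lem}

\begin{lem}[Balancing Lemma]\label{lem:balance}
Let $1/n\ll1/t\ll1/s\ll\eps$, with $s$ even and $s^2\mid t$. Let $F$ be a graph on $V$ with $\delta(F)\ge(3/4+\eps)n$, decomposed into $t$-blocks. Keep each block independently with probability $\theta\in[0,1]$. Then with high probability the other blocks decompose into bipyramids such that
\begin{enumerate}
\item every label is on $d^*\pm n^{2/3}$ bipyramids, where $d^*:=(1-\theta)(1+1/s)\,e(F)/(3n)$;
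\item any two labels are on at most $s^2n/t$ common bipyramids;
\item each bipyramid has a designated triangle, and every label is on at most $n/(2s)$ of these.
\end{enumerate}
\end{lem}

\subsection{Outline of Remainder of Paper}

Section~\ref{sec:embed} proves Lemma~\ref{lem:embed}, and Section~\ref{sec:omni} proves Theorem~\ref{thm:omni}. Sections~\ref{sec:sheet} and~\ref{sec:glue} prove the Sheet and Gluing Lemmas. Section~\ref{sec:bulk} proves Lemmas~\ref{lem:blocks} and~\ref{lem:balance}. In Section~\ref{sec:finish} we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Embedding Rooted Partite Gadgets}\label{sec:embed}

We use the following counting form of a theorem of Erd\H{o}s~\cite{E}. It provides supersaturation and blow-up in one step.

\begin{lem}\label{lem:box}
Let $\mc B\subseteq V^r$ with $|\mc B|\ge\delta n^r$. Choose $x_{i,j}\in V$ uniformly and independently for $i\in[r]$ and $j\in[C]$. With probability at least $\delta^{C^r}$, every tuple $(x_{1,j_1},\dots,x_{r,j_r})$ is in $\mc B$. In particular, for large $n$ there are disjoint $C$-sets $A_1,\dots,A_r$ with $A_1\times\dots\times A_r\subseteq\mc B$.
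\end{lem}

\begin{proof}
Replace the coordinates by $C$ independent copies, one coordinate at a time. By Jensen's inequality, each replacement turns a success probability $\pi$ into one that is at least $\pi^C$. The probability that two of the $x_{i,j}$ coincide is $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Consider one gadget, with $m$ non-roots partitioned into $L_1,\dots,L_r$. We project out its roots. Let $\mc B$ consist of the tuples $(x_1,\dots,x_r)$ such that $x_i$ is adjacent in $Y$ to every root with a neighbor in $L_i$, and to every $x_j$ for which there is an edge between $L_i$ and $L_j$. Choosing the $x_i$ in order gives $|\mc B|\ge(\rho n)^r$. By Lemma~\ref{lem:box}, a uniformly random assignment of labels to the non-roots is a homomorphism with probability at least $\rho^{rC^r}$. Hence there are at least $\xi n^m$ embeddings, where $\xi=\xi(\rho,C)>0$.

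Put $\Lambda:=4C^2/\xi$ and embed the gadgets one at a time. Call a label \emph{full} once it has been the image of a non-root at least $\Lambda\mu n$ times. We never send a non-root to a full label. So every label is in at most $(\Lambda+2)\mu n$ images, and the used edges have maximum degree at most $C(\Lambda+2)\mu n$. There are at most $Cn/\Lambda$ full labels, and every edge of a gadget has a non-root end. Thus full labels and used edges exclude at most
\[
\big(C^2/\Lambda+C^3(\Lambda+2)\mu\big)n^m<\xi n^m
\]
embeddings of the next gadget, provided that $K$ is large.
\end{proof}

\section{The Planar Omni-Absorber Theorem}\label{sec:omni}

\subsection{Wires and Selectors}

A \emph{polygon} is a cycle of length four or five. To \emph{fill} it is to triangulate it by diagonals.

\begin{definition}[Selector]
Let $A$ be a set of edges. An \emph{$A$-selector} consists of edge-disjoint polygons that avoid $A$, and a set of \emph{spare} edges disjoint from $A$ and from the polygons, with the following property. For each $a\in A$, the polygons can be filled so that the diagonals used are exactly $a$ and the spare edges, each used once.
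\end{definition}

Selectors can be composed. Suppose that $A\cap B=\{f\}$, and that an $A$-selector and a $B$-selector involve no common edge other than $f$. Their union, with $f$ as a further spare edge, is an $((A\cup B)\setminus\{f\})$-selector. Indeed, one of them uses the requested edge and the other uses $f$.

\begin{lem}\label{lem:selector}
For every nonempty set $A$ of edges, there is an $A$-selector whose polygons and spare edges form a foldable gadget rooted at $V(A)$. Its order is bounded in terms of $|A|$.
\end{lem}

\begin{proof}
If $A=\{uv\}$, take one quadrilateral $uxvy$ with $x$ and $y$ new.

Suppose that $A=\{uv,u'v'\}$. Take new vertices $a,b,x,y,a',b'$ and consider the sequence of edges
\[
uv,\quad ab,\quad xy,\quad a'b',\quad u'v'.
\]
For each two consecutive edges, take the quadrilateral that has them as its diagonals. Let the three middle edges be spare. The four quadrilaterals can be filled with the first four edges or with the last four, so this is an $A$-selector. We call it a \emph{wire}. Every new vertex has degree five. Nevertheless, the partition
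\[
\{a,a'\},\quad\{b\},\quad\{b'\},\quad\{x\},\quad\{y\}
\]
shows that the wire is foldable. These sets send edges to at most $4,3,3,3,4$ roots and earlier sets, respectively.

Now let $A=\{a_1,\dots,a_d\}$ with $d\ge3$. Take a $K_5$ on new vertices $1,\dots,5$, which is foldable, and let $12345$ be a polygon. It can be filled with $\{13,14\}$, with $\{13,35\}$, or with $\{24,25\}$. Attach a wire for $\{13,24\}$ and declare $13$ and $24$ spare. The result is a $\{14,35,25\}$-selector, since the wire can use whichever of $13$ and $24$ the pentagon omits. Compose it with a wire for $\{14,a_1\}$, a wire for $\{35,a_2\}$, and a $\{25,a_3,\dots,a_d\}$-selector given by induction. Each attachment preserves foldability.
\end{proof}

\subsection{Embedding the Selectors}

The selectors are arranged according to Montgomery's robustly matchable graph.

\begin{lem}[Montgomery~\cite{Mon}]\label{lem:template}
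For every large $k$ there is a bipartite graph of maximum degree at most $100$, with classes $J$ and $B\cup B'$, where $|J|=3k$ and $|B|=|B'|=2k$, with the following property. For every $B_0\subseteq B$ of size $k$, there is a perfect matching between $J$ and $B_0\cup B'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:omni}]
Implicit constants in this proof depend only on $\eps$. By Lemma~\ref{lem:embed}, there is a set $X'$ of $2k$ edges of $G\setminus X$ with maximum degree $O(\mu n)$. In Lemma~\ref{lem:template}, identify $B'$ with $X'$ and a subset of $B$ with $X$.

For each vertex of $J$, apply Lemma~\ref{lem:selector} to its neighborhood in $X\cup X'$. This neighborhood is nonempty and has size at most $100$. Extend each polygon to a capped polygon using two new vertices. Each of these has at most four earlier neighbors, so the gadgets remain foldable. Also take $e_0$ capped quadrilaterals, as gadgets without roots.

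There are $O(\mu n^2)$ gadgets, and every label is a root of $O(\mu n)$ of them. By Lemma~\ref{lem:embed} they embed edge-disjointly in $G\setminus(X\cup X')$. Let $\mc A$ consist of the resulting capped polygons, each regarded as a separate map. Let $W$ consist of $X'$ and all spare edges. Then (i) holds.

Given $X_0$, take a perfect matching between $J$ and $X_0\cup X'$, and let each selector use the edge matched to it. This fills all holes except the $e_0$ additional quadrilaterals, and the diagonals used are exactly $W\cup X_0$. This proves (ii) and (iii).
\end{proof}

\section{Building Sheets}\label{sec:sheet}

To \emph{stack} a new vertex in a triangle is to place it inside and join it to the three corners. The cube of a path $z_1\dots z_m$ triangulates the sphere: stack $z_{i+3}$ in $z_iz_{i+1}z_{i+2}$ for each $i$ in turn. Every $z_iz_{i+1}z_{i+3}$ is then a face. We obtain such triangulations from the following theorem.

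\begin{thm}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For large $m$, every $m$-vertex graph of minimum degree at least $3m/4$ contains the cube of a Hamilton cycle.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:sheet}]
The torus and the projective plane have $3$-colorable triangulations of maximum degree at most $10$. These are the $3$-block and the barycentric subdivision of the triangulation by $K_6$. The graph $Y[Z]$ has $\Omega(n^3)$ triangles. So by Lemma~\ref{lem:box}, it contains $h(S)/2$ vertex-disjoint copies of the first if $S$ is orientable, and $h(S)$ of the second otherwise. They use $O(n^{3/4})$ labels.

Put each other label of $Z$ into a set $Q$ independently with probability $\rho$. Let $P_j$ consist of the labels of $Z_j$ that are neither in these copies nor in $Q$. By the Chernoff bound, we may assume that
\begin{itemize}[itemsep=0pt]
\item $|Q|\le2\rho|Z|$, and any four labels have at least $\rho^2|Z|/2$ common neighbors in $Q$;
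\item every label in $Z_j$ has at least $\frac34|P_j|+\frac34\rho|Z|$ neighbors in $P_j$.
\end{itemize}
By Theorem~\ref{thm:KSS}, each $Y[P_j]$ contains the cube of a Hamilton path, which we regard as a sphere. There are at most $1/\rho$ parts. We now have a rainbow map that misses only the labels in $Q$. Designate one triangle in each new component.

Two triangles $abc$ and $a'b'c'$ in different components can be \emph{joined} as follows. Stack $x$ in $abc$, then $y$ in $xbc$, and then $z$ in $xyc$, choosing $x,y,z$ to be adjacent also to $a',b',c'$ respectively. Replace the faces $xyz$ and $a'b'c'$ by a cylinder carrying the edges $xa'$, $yb'$ and $zc'$. In each of the three resulting quadrilaterals, place a new vertex adjacent to its four corners. This forms a connected sum. It uses six new vertices, each with four earlier neighbors, and adds at most three edges at each old vertex.

Join the components one at a time. Use the designated triangles for the first join. For each later join, use the designated triangle of the next component and a triangle on three new vertices of the previous join. Fewer than $\rho^2|Z|/10$ new vertices are needed in total, so we can choose them greedily in $Q$. The resulting surface is $S$.

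Finally, let $v\in Q\cap Z_j$ be unused. It has at most $\frac14|P_j|-\frac34\rho|Z|$ non-neighbors in $P_j$. So it is adjacent to all of $z_i,\dots,z_{i+3}$ for at least $3\rho|Z|-3>|Q|+1$ values of $i$. Stack $v$ in a face $z_iz_{i+1}z_{i+3}$ of this kind that has not yet been used. After doing this for every such $v$, we have a sheet. The degree bounds follow from the construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:host}]
Distribute $\mc P$ greedily into one batch for each surface, so that each batch is rainbow and has at most $\rho^2n/10^4$ members. This is possible because a piece shares a label with at most $7\mu n$ others, and only $O(\mu n/\rho^2)$ batches can become full.

Apply Lemma~\ref{lem:sheet} to the batches in turn, deleting the used edges from $Y$ each time. At most $20\nu n$ edges are deleted at any label. Hence at each turn, the set of labels missing from the batch is $\rho/2$-rich in what remains of $Y$.
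\end{proof}

\section{Gluing}\label{sec:glue}

A sheet has no spare labels, so we now need operations that create no new vertices.

\subsection{Tubes and Merges}

We write triangles as cyclically ordered triples. On orientable components these agree with a fixed orientation. On nonorientable components the order is chosen arbitrarily.

A \emph{tube} from $(a,b,c)$ to $(x,y,z)$ replaces these two triangles by a handle with faces
\[
(a,x,y),\quad(b,z,x),\quad(c,y,z),\quad(a,b,x),\quad(b,c,z),\quad(c,a,y).
\]
The new edges are $xa,xb,ya,yc,zb,zc$. We call the first three faces the \emph{private faces} of $a$, $b$ and $c$.

A \emph{merge} identifies two vertices $v',v''$ that have the same label $v$ and lie on triangles $(v',a,b)$ and $(v'',c,d)$. First attach a tube from $(v'',c,d)$ to a triangle $(x,y,z)$. Then replace $(v',a,b)$ and $(v'',x,y)$ by a handle with faces
\[
(v',a,y,v''),\quad(v'',x,b,v'),\quad(a,b,x),\quad(x,y,a),
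\]
and contract its auxiliary edge $v'v''$. All the new faces are now triangles. We call $(v,a,y)$ the \emph{inherited face} of the merged vertex. The nine new edges join $x$ to $v,a,b,c$, join $y$ to $v,a,d$, and join $z$ to $c,d$. The five labels of $v,a,b,c,d$ are distinct, because distinct edges of a map have distinct pairs of labels.

In either operation, we call the vertices named above other than $x,y,z$ its \emph{roots}. Suppose that $x,y,z$ share no label with the roots, and that the new edges are unused edges of $G$. Then the result is again a map. Both operations preserve a coherent orientation. Attaching a handle also cannot make a nonorientable surface orientable.

\subsection{A Reservoir for All Root Sets}

A \emph{request} is a triple $(U_1,U_2,U_3)$ of sets of labels, of sizes at most $4,3,2$ respectively. An ordered triangle $(x,y,z)$ \emph{serves} it in $Y$ if $x,y,z$ are adjacent in $Y$ to all of $U_1,U_2,U_3$ respectively. Each tube and each merge defines a request. The \emph{slots} of a $q$-block are its $q^2-q$ faces $(x_i,y_j,z_{i+j})$ with $i\neq j$. No slot is a port.

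The next lemma applies the projection idea to all requests at once, by means of a standard exponential weighting. It is important that the proportion of slots serving a request does not depend on $q$.

\begin{lem}[Reservoir]\label{lem:reservoir}
Let $1/n\ll\rho,1/q$, where $q\ge3$. Let $U\subseteq V$ be such that any four labels have at least $\rho n$ common neighbors in $U$ in the graph $Y$. Let $\sqrt n\le N\le\rho^3n^2/(100q^2)$. Then $Y[U]$ contains $N$ edge-disjoint $q$-blocks such that every label is on at most $\lceil50qN/(\rho^3n)\rceil$ of them, and every request is served by at least $\rho^3q^2N/20$ slots.
\end{lem}

\begin{proof}
Choosing $x,y,z$ in order shows that each request is served by at least $\rho^3n^3$ ordered triangles of $Y[U]$. We choose the blocks one at a time. Call an ordered triangle of $Y[U]$ \emph{available} if it contains no used edge and no label that has reached the stated bound. There are at most $3q^2N$ used edges and at most $3\rho^3n/50$ such labels. So each request is always served by at least $\rho^3n^3/2$ available triangles.

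Give weight $2^{-m/(q^2-q)}$ to a request that is served by $m$ slots so far, and let $\Phi$ be the total weight. For an ordered triangle $\tau$, let $w(\tau)\in[0,1]$ be the proportion of $\Phi$ carried by the requests that $\tau$ serves. The sum of $w(\tau)$ over available $\tau$ is at least $\rho^3n^3/2$. Hence at least $\rho^3n^3/4$ available triangles have $w(\tau)\ge\rho^3/4$. By Lemma~\ref{lem:box}, they contain a product $A_1\times A_2\times A_3$ of disjoint $q$-sets. Place the next block on these three sets.

Since $2^{-x}\le1-x/2$ on $[0,1]$, this multiplies $\Phi$ by at most $1-\rho^3/8$. Initially $\Phi\le(n+1)^9$. So at the end, every request is served by at least $(q^2-q)(\rho^3N/8-O(\log n))\ge\rho^3q^2N/20$ slots.
\end{proof}

\subsection{Proof of the Gluing Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $q:=\lceil10^5/\rho^3\rceil$, and let $C$ be large in terms of $q$. If all $g_i$ vanish, then $\mc P=\emptyset$ and there is nothing to do. Otherwise put $g:=\sum_ig_i$. Sheets with $g_i=0$ are left unchanged, and we ignore them from now on.

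\medskip\noindent\textbf{Distributing the pieces.}
Assign each piece independently to a sheet, choosing $T_i$ with probability $g_i/g$. Let $m_i$ be the total number of vertices of the pieces assigned to $T_i$. Let $\gamma_i$ be $g_i$ minus their total Euler genus. Then $\gamma_i$ is even, and $\sum_i\gamma_i=\gamma$. Since $h(P)\le t\,v(P)$ for each piece, we have $g\le(t+1)\gamma$. So $\gamma_i$ has mean $g_i\gamma/g\ge g_i/(t+1)$. By the Chernoff bound, with high probability every $i$ satisfies
\begin{equation}\label{eq:share}
n^{3/5}\le\gamma_i\le2\lambda n^2\qquad\text{and}\qquad m_i\le4\gamma_i/C .
\end{equation}

We will also give $T_i$ a reservoir of $N_i:=\lfloor\gamma_i/(q^2+30q)\rfloor$ blocks. The vertices of its pieces and of its reservoir are the \emph{extra vertices} of $T_i$. For a label $w$, let $\omega_i(w)$ be the number of extra vertices of $T_i$ whose label $u$ satisfies $w\in\phi_i(u)$. This count includes all extra vertices with label $w$.

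The contribution of the pieces to $\sum_i\omega_i(w)$ has mean at most $D\lambda n$. With high probability it is at most $2D\lambda n$ for every $w$. Fix an assignment that satisfies this and~\eqref{eq:share}.

\medskip\noindent\textbf{Choosing the reservoirs.}
We process the sheets in turn and maintain two properties.
\begin{enumerate}[label=(\alph*)]
\item At most $30q\,\omega_i(w)$ edges of $Y$ at $w$ are used for $T_i$.
\item The reservoirs contribute at most $2\sqrt\lambda\,n$ to $\sum_i\omega_i(w)$.
\end{enumerate}
Together these show that at most $\lambda^{1/3}n$ edges of $Y$ are used at any label.

Consider the turn of $T_i$. Write $N:=N_i$, and let $Y_i$ be the unused part of $Y$. Call $w$ \emph{tired} if earlier reservoirs contribute at least $\sqrt\lambda\,n$ to the sum in (b). Their total contribution over all $w$ is at most $\sum_j9qN_j\le\lambda n^2$, so at most $\sqrt\lambda\,n$ labels are tired. Let $U$ be the set of labels $u$ such that $\phi_i(u)$ has no tired label. Then $|V\setminus U|\le D\sqrt\lambda\,n$.

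Apply Lemma~\ref{lem:reservoir} to $Y_i$ and $U$, with $\rho/2$ in place of $\rho$. We obtain $N$ blocks such that every label is on at most $\Delta:=\lceil400qN/(\rho^3n)\rceil$ of them, and every request is served in $Y_i$ by at least $\rho^3q^2N/160$ slots. They contribute at most $D\Delta\le\sqrt\lambda\,n$ to each $\omega_i(w)$, and nothing if $w$ is tired. So (b) is preserved.

\medskip\noindent\textbf{The operations.}
Start with the disjoint union of $T_i$, its pieces and its reservoir. It has $E:=m_i+3qN$ extra vertices. In each operation below, $(x,y,z)$ is an unused slot.

First, for each extra vertex, select a port containing it, and select the triangle $\phi_i(u)$ for its label $u$. Attach one tube from each selected triangle. Every vertex with a repeated label now has a private face of its own.

Second, for each label $v$, merge its extra vertices one at a time into the vertex of $T_i$ with that label. The triangle $(v',a,b)$ is the private face of the extra vertex. The triangle $(v'',c,d)$ is the private face of the vertex of $T_i$ in the first merge, and the latest inherited face afterwards. After these merges, every label occurs once. The map contains the edges of $T_i$, so it is connected and hence is a sheet.

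Third, attach further tubes from unused slots, until exactly
\[
H:=\tfrac12\big(\gamma_i-N(q^2-3q)\big)+c_i
\]
handles have been attached in all, where $c_i$ is the number of pieces assigned to $T_i$. This is an integer. The first two stages attach at most $2E+2E$ handles, and for large $C$ it follows from~\eqref{eq:share} that
\[
4E\le15qN\le H\le20qN .
\]
So the third stage is well defined. Each handle lowers the Euler characteristic by two, and we began with $1+c_i+N$ components. The final Euler genus is therefore
\[
h(T_i)+(g_i-\gamma_i)+N(q-1)(q-2)+2H-2(c_i+N)=h(T_i)+g_i .
\]

\medskip\noindent\textbf{Verifying (a).}
An operation adds at most four edges at any label. Each vertex of a slot takes part, on account of that slot, in at most five operations. These are the operation that consumes the slot, and at most two merges for each of the two private or inherited faces that the vertex then joins. A label $w$ is on at most $q\,\omega_i(w)$ slots and at most $8\omega_i(w)$ selected triangles. It is the merged label at most $\omega_i(w)$ times. The reservoir itself has at most $2q\,\omega_i(w)$ edges at $w$. The total is at most $(4(5q+9)+2q)\omega_i(w)\le30q\,\omega_i(w)$. This bound holds at every stage of the process.

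\medskip\noindent\textbf{Finding the slots.}
Consider the request of the next operation. At most $2H\le40qN\le\rho^3q^2N/320$ slots have been consumed. We also discard each slot that contains the label of a root, or a label joined to the label of a root by an edge of $Y$ already used for $T_i$. There are at most five root labels, and every label is on at most $q\Delta$ slots. So we discard at most $5(1+30q\omega)q\Delta\le155q^2\omega\Delta$ slots, where
\[
\omega:=\max_w\omega_i(w)\le D\Delta+\min\{m_i,\,2D\lambda n\}.
\]
Put $K:=400q/\rho^3$, so that $\Delta\le K(N/n+1)$. Since $N\le2\lambda n^2$, we have
\[
\omega\Delta\le2DK^2(2\lambda N+1)+2DK\lambda N+Km_i<\rho^3N/10^5 .
\]
The last inequality holds because $\lambda$ is small, $N\ge\sqrt n$, and $m_i\le8q^2N/C$. Hence some slot that is neither consumed nor discarded serves the request, and the operation can be performed.

We have now verified (i) and (ii). The only original faces that we removed are selected triangles and slots, which gives (iii).
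\end{proof}

\section{Blocks and Bipyramids}\label{sec:bulk}

\subsection{Decomposing into Blocks}

The next theorem combines Theorem~1.1(i) of Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO}, a theorem of Yuster~\cite{Y}, and the Fractional Nash-Williams' Conjecture. The last of these was proved by Delcourt and Postle~\cite{DP}, who also record this consequence.

\begin{thm}[\cite{DP,GKLMO,Y}]\label{thm:dec}
Let $1/n\ll\eps,1/t$. An $n$-vertex graph of minimum degree at least $(3/4+\eps)n$ decomposes into copies of $K_{t,t,t}$, provided that $3t^2$ divides its number of edges and $2t$ divides all of its degrees.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We use a standard degree-shifting argument. Put $\ell:=6t^2$, and delete fewer than $\ell$ edges so that $\ell$ divides the number of edges. List the labels as $v_1,\dots,v_n$. For $i<n$, form a gadget from $K_{\ell,\ell}$ by splitting one vertex into roots $v_i$ and $v_{i+1}$, of degrees $k_i$ and $\ell-k_i$. It is foldable, and all of its non-roots have degree $\ell$.

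Choose $k_1,k_2,\dots$ in turn, so that deleting edge-disjoint copies of all the gadgets makes the degrees of $v_1,\dots,v_{n-1}$ divisible by $\ell$. The number of edges stays divisible by $\ell$, and so the degree of $v_n$ is divisible by $\ell$ too. Lemma~\ref{lem:embed} with $\mu=2/n$ gives such copies, with bounded maximum degree. Delete them and apply Theorem~\ref{thm:dec}.
\end{proof}

\subsection{Balancing the Bipyramids}

A vertex uses $2s$ edges as an apex of a bipyramid, but only four on its cycle. So we can offset differences in degree by choosing how often each label is an apex.

Put $m:=t/s$. A \emph{scheme} for a block partitions each of its three classes into $s$ parts of size $m$, indexed by $\mathbb Z_s$. The triples of parts with indices $(i,j,i+j)$ decompose the block into copies of $K_{m,m,m}$, called \emph{cells}. The scheme also selects one \emph{apex part} in each cell. Given a scheme for every block of $F$, let $A(v)$ be the number of edges at $v$ in cells whose apex part contains $v$. Write $d(v)$ for the degree of $v$ in $F$, and $\bar d$ for the average degree.

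\begin{lem}\label{lem:convex}
In the setting of Lemma~\ref{lem:balance}, the vector $A^*$ given by
\[
A^*(v):=\frac{\bar d}{3}+\frac{s}{s-2}\,\big(d(v)-\bar d\big)
\]
is a convex combination of the vectors $A$ arising from choices of schemes.
\end{lem}

\begin{proof}
By the separating hyperplane theorem, it suffices to find, for each $w\in\mathbb R^V$, schemes with $w\cdot A\ge w\cdot A^*$. Sort each class by the values of $w$ and cut it into consecutive parts. Let $\bar w_I$ denote the mean of $w$ on a part $I$. In each cell, let the apex part be one with the largest mean.

We first claim that for every class and every real $z$,
\begin{equation}\label{eq:avg}
\mathbb E_I|\bar w_I-z|\ge(1-2/s)\,\mathbb E_v|w_v-z|,
\end{equation}
where $I$ is a uniformly random part of the class and $v$ is a uniformly random vertex of it. At most one part has values strictly on both sides of $z$, and the other parts cause no loss. On that part, let $\kappa$ be the smaller of the means of $(w_v-z)_+$ and $(z-w_v)_+$. The loss it causes is $2\kappa/s$. Since the class is sorted, every part has mean of $|w_v-z|$ at least $\kappa$. This proves~\eqref{eq:avg}.

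For three reals, the maximum exceeds the mean by at least one sixth of the sum of the three pairwise distances. So a cell with parts $I,J,L$ contributes at least
\[
\frac{m^2}{3}\big(|\bar w_I-\bar w_J|+|\bar w_J-\bar w_L|+|\bar w_L-\bar w_I|\big)
\]
to $w\cdot(A-d/3)$. Any two parts from different classes of a block lie in exactly one of its cells. Applying~\eqref{eq:avg} twice gives
\[
w\cdot(A-d/3)\ge\tfrac13(1-2/s)^2\sum_{uv\in F}|w_u-w_v| .
\]
If $|U|\le n/2$, then $F$ has at least $|U|(|V\setminus U|-n/4)\ge\frac12|U||V\setminus U|$ edges between $U$ and $V\setminus U$. Integrating over the level sets of $w$, we obtain
\[
w\cdot(A-d/3)\ge\tfrac16(1-2/s)^2\,\Sigma,\qquad\text{where }\Sigma:=\sum_{\{u,v\}\subseteq V}|w_u-w_v| .
\]
On the other hand, any two degrees differ by at most $(1/4-\eps)n$. Hence
\[
w\cdot(A^*-d/3)=\Big(\frac{s}{s-2}-\frac13\Big)\frac1n\sum_{\{u,v\}\subseteq V}(w_u-w_v)(d(u)-d(v))\le\Big(\frac{s}{s-2}-\frac13\Big)\Big(\frac14-\eps\Big)\Sigma .
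\]
As $s\to\infty$, the two coefficients of $\Sigma$ tend to $\frac16$ and $\frac16-\frac{2\eps}3$. Since $1/s\ll\eps$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
The vector $A$ is a sum of contributions from the individual blocks. So by Lemma~\ref{lem:convex}, we can choose schemes at random, independently for different blocks, with $\mathbb E[A]=A^*$. Split each part uniformly at random into groups of size $s$. A Latin square on the groups decomposes each cell into copies of $K_{s,s,s}$.

Consider one such copy, with vertices $x_i$ in the apex part and other vertices $y_i,z_i$, where $i\in\mathbb Z_s$. For $0\le j<s/2$, the edges $y_iz_{i+2j}$ and $y_iz_{i+2j+1}$ $(i\in\mathbb Z_s)$ form a cycle of length $2s$. With apexes $x_{2j}$ and $x_{2j+1}$ it forms a bipyramid. These $s/2$ bipyramids decompose the copy. Designate the triangles $x_{2j}y_{-j}z_j$. They are vertex-disjoint, and each label is in at most $n/(2s)$ copies of $K_{s,s,s}$. This gives (iii).

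The expected number of bipyramids at $v$, in the blocks that are not kept, is
\[
(1-\theta)\Big(\frac{d(v)-A^*(v)}{4}+\frac{A^*(v)}{2s}\Big)=(1-\theta)\Big(1+\frac1s\Big)\frac{\bar d}{6}=d^* .
\]
Two labels lie in different classes of at most one block. If they lie in the same class of a block, then they share a bipyramid there only when they fall in the same group. This has probability at most $s^2/t$, and in that case they share at most $t/2$ bipyramids of the block. Each label is in at most $n/(2t)$ blocks. So the expected number of common bipyramids is at most $s^2n/(4t)+O(1)$. The blocks are independent, and (i) and (ii) follow from the Chernoff bound.
\end{proof}

\section{The Finish}\label{sec:finish}

We need one more external result.

\begin{thm}[Pippenger and Spencer~\cite{PS}]\label{thm:PS}
For all $r$ and $\eta>0$ there is $\delta>0$ such that the following holds for large $d$. If an $r$-uniform hypergraph has all degrees in $[(1-\delta)d,d]$ and all codegrees at most $\delta d$, then its edges can be partitioned into at most $(1+\eta)d$ matchings.
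\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We have seen that~\eqref{eq:euler} is necessary, so suppose that it holds. We may assume that $\eps\le1/10$. Choose constants
\[
1/n\ll1/t\ll\eta\ll1/s\ll\sigma\ll\beta\ll p\ll\alpha\ll\eps,
\]
with $s$ even and $s^2\mid t$, and put $\rho:=p^5$.

Let $e_0\ge0$ be the difference between the two sides of~\eqref{eq:euler}. While $e_0\ge3n$, remove a handle or a crosscap from some surface, or discard a sphere. Each such step preserves~\eqref{eq:euler}, and an embedding in the new surfaces gives one in the old. So we may assume that $e_0<3n$. Then $M\le n/5$ and $\sum_ih(S_i)\le n^2/5$.

If $h(S_i)\le2n^{3/4}$, put $S_i^0:=S_i$. Otherwise, let $S_i^0$ be the sphere if $S_i$ is orientable. If $S_i$ is nonorientable, let $S_i^0$ be the projective plane or the Klein bottle, whichever has Euler genus of the same parity as $S_i$. Then $g_i:=h(S_i)-h(S_i^0)$ is even, and is either $0$ or at least $n^{3/4}$. Put $g:=\sum_ig_i$.

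\medskip\noindent\textbf{Reserves and the omni-absorber.}
Partition $V$ at random into $\lceil1/p\rceil$ nearly equal parts. Let $X$ contain all edges of $G$ inside the parts, and each other edge independently with probability $p$. By the Chernoff bound, we may assume that $\Delta(X)\le3pn$, that $e(X)\ge pn^2/4$, and that $X$ is $2\rho$-rich. Whenever we apply a lemma to the unused part of $X$, fewer than $\rho n/4$ edges of $X$ will have been used at each label. So the unused part will be $\rho$-rich.

Apply Theorem~\ref{thm:omni} with $\mu:=3p$ and $k:=e(X)-\lfloor\beta n^2\rfloor$ to obtain $\mc A$ and $W$. It suffices to prove the following.
\begin{itemize}
\item[$(*)$] There are edge-disjoint sheets on $S_1,\dots,S_M$ whose holes are exactly those of $\mc A$, and which contain every edge outside $X\cup W$ and no edge of $W$.
\end{itemize}
Indeed, by~\eqref{eq:sheet} such sheets have $e(G)+e_0-(|W|+k+e_0)$ edges in total. So they omit exactly $k$ edges of $X$. By Theorem~\ref{thm:omni}(iii), these edges and those of $W$ can be drawn in the holes. This embeds $G$ in $(S_1,\dots,S_M)$.

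We record a similar count. Suppose that $T_i$ $(i\in I)$ are edge-disjoint sheets that avoid $X\cup W$ and whose holes are exactly those of $\mc A$. Let $G'$ consist of the edges outside $X$, $W$ and these sheets. Then
\begin{equation}\label{eq:count}
e(G')=3\sum_{i\notin I}\big(n-2+h(S_i)\big)+3\sum_{i\in I}\big(h(S_i)-h(T_i)\big)-\lfloor\beta n^2\rfloor .
\end{equation}
Let $Y_0$ consist of the edges of $G$ outside $X$, $W$ and $\mc A$. After deleting any subgraph of maximum degree at most $30\alpha n$ from $Y_0$, the minimum degree is still at least $(3/4+\eps/2)n$.

\medskip\noindent\textbf{Case 1: $M<\alpha n$.}
In this case $g\ge n^2/10$. Apply Corollary~\ref{cor:host} with $\mc P=\emptyset$ and $\nu=\alpha$. We obtain sheets in $Y_0$ on all the $S_i^0$, without holes and of maximum degree at most $20$.

In each sheet, take a minimal set of triangles covering all vertices. No vertex has all of its triangles in this set, since any one of them would then be redundant. So each sheet has two port functions $\phi_i'$ and $\phi_i''$ with disjoint images. Both have load at most $21$.

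Put $g_i':=2\lfloor\sqrt p\,g_i/2\rfloor$ and $g_i'':=g_i-g_i'$. Each of these is even, and is either $0$ or at least $n^{2/3}$. We have $\sqrt p\,n^2/20\le\sum_ig_i'\le\sqrt p\,n^2$, while every label is on $O_\eps(pn)$ members of $\mc A$. So Lemma~\ref{lem:glue} applies to the unused part of $Y_0$, with $\mc P=\mc A$, the functions $\phi_i'$, the integers $g_i'$ and $\lambda=\sqrt p$. The new sheets contain $\mc A$, and the $\phi_i''$ are still port functions for them.

The remaining graph $G'$ has minimum degree at least $(3/4+\eps/2)n$. By~\eqref{eq:count}, it has $3\sum_ig_i''-\lfloor\beta n^2\rfloor$ edges. By Lemma~\ref{lem:blocks}, it decomposes into $t$-blocks and a graph $L$ of bounded maximum degree. By Lemma~\ref{lem:embed}, we can extend the edges of $L$ to edge-disjoint tetrahedra, taking their other edges from $X$, with every label on boundedly many of them.

Let $\mc P$ consist of these blocks and tetrahedra. Every label is on at most $n/t$ of its members, and
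\[
\sum_ig_i''-\sum_{P\in\mc P}h(P)=\beta n^2/3\pm n^2/t .
\]
Apply Lemma~\ref{lem:glue} to the unused part of $X$, with this family, the functions $\phi_i''$, the integers $g_i''$ and $\lambda=\beta$. This gives $(*)$.

\medskip\noindent\textbf{Case 2: $M\ge\alpha n$.}
Choose a set $I_1$ of $\lfloor\alpha n/2\rfloor$ indices, and put $M':=M-|I_1|\ge\alpha n/2$. Apply Corollary~\ref{cor:host} to $Y_0$, with $\mc P=\mc A$ and $\nu=\alpha$. We obtain sheets on the $S_i^0$ $(i\in I_1)$ that contain $\mc A$. By Lemma~\ref{lem:blocks}, the remaining graph $G'$ is the union of a graph of bounded maximum degree and a graph $F$ that decomposes into $t$-blocks. Here $\delta(F)\ge(3/4+\eps/4)n$. By~\eqref{eq:count},
\[
e(F)=3M'n+3g-\beta n^2\pm\eta n^2 .
\]

\emph{Splitting the blocks.} Define $\theta$ by
\[
\theta\cdot\frac{e(F)}{3t^2}\,(t-1)(t-2)=(1-\eta)g .
\]
Then $(1-\theta)e(F)=3M'n-\beta n^2\pm2\eta n^2$, and in particular $0\le\theta<1$. Apply Lemma~\ref{lem:balance}, noting that $d^*=M'-\beta n/3\pm n/s$. Since $g=0$ or $g\ge n^{3/4}$, we may also assume that the family $\mc K$ of kept blocks satisfies
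\begin{equation}\label{eq:kept}
\eta g/2\le g-\sum_{P\in\mc K}h(P)\le2\eta g .
\end{equation}

\emph{Sorting the bipyramids.} Apply Theorem~\ref{thm:PS} to the vertex sets of the bipyramids. This partitions the bipyramids into $d^*\pm\eta n/2$ rainbow families, and every label is missing from at most $\eta n$ of them. Discard each family that misses more than $\sqrt\eta\,n$ labels. At most $\sqrt\eta\,n$ families are discarded, so their union has maximum degree at most $2s\sqrt\eta\,n\le\sigma n$. Index the surviving families by a set $I_2\subseteq[M]\setminus I_1$. The set $I_3$ of remaining indices satisfies $\beta n/5\le|I_3|\le\beta n$.

\emph{The sheets for $I_2$.} Process these families in turn. At the turn of family $i$, delete each of its bipyramids independently with probability $\sigma$. Let $Z_i$ be the set of labels that are now missing from it. For any fixed set $A$ of labels, we have $|A\cap Z_i|=\sigma|A|\pm2\sqrt\eta\,n$ with probability $1-e^{-\Omega(n)}$.

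The unused part of $X$ is determined before these deletions. Suppose that it is $\rho$-rich. Taking a union bound over the polynomially many sets in the definition of richness, we find that with probability $1-e^{-\Omega(n)}$ the set $Z_i$ is $\rho/2$-rich in it and $|Z_i|\ge\sigma n/2$. The family has at most $n/(2s)$ members, and $1/s\ll\sigma,\rho$. So Lemma~\ref{lem:sheet} completes it to a sheet on $S_i^0$, using the designated triangles of Lemma~\ref{lem:balance}.

With high probability, the union of all deleted bipyramids has maximum degree at most $2\sigma n$. In that event, every label is in at most $(\sigma+\eta)n$ of the sets $Z_i$. The number of edges of $X$ used at any label is then at most
\[
20(\sigma+\eta)n+3n/(2s)\le30\sigma n ,
\]
so the unused part of $X$ is $\rho$-rich at every turn. Hence with positive probability every turn succeeds and these bounds hold. Fix such an outcome.

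\emph{The sheets for $I_3$.} Let $L$ consist of the edges of $G'$ that are in neither a sheet nor a kept block. Then $\Delta(L)\le4\sigma n$. By Lemma~\ref{lem:embed}, these edges extend to edge-disjoint tetrahedra using unused edges of $X$, with every label on $O_\rho(\sigma n)$ of them. Apply Corollary~\ref{cor:host} to the unused part of $X$, with these tetrahedra and $\nu=\beta$. We obtain sheets on the $S_i^0$ $(i\in I_3)$ that contain $L$. They use at most $20\beta n$ further edges of $X$ at each label.

\emph{Adding the genus.} We now have a sheet on every $S_i^0$, of maximum degree at most $2s+3$. In each sheet, every vertex is on at most one hole and hence is on a triangle. So there are port functions of load at most $2s+4$. Every label is on at most $n/t$ kept blocks, and $\sum_{P\in\mc K}v(P)\le4g/t$. By~\eqref{eq:kept}, Lemma~\ref{lem:glue} applies to the unused part of $X$, with $\mc P=\mc K$, the integers $g_i$ and $\lambda=\eta$. This gives $(*)$ and completes the proof.
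\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
We include the standard proof of~\eqref{eq:heawood}. Suppose that a $c$-critical graph on $N\ge c\ge3$ vertices embeds in $(S_1,\dots,S_M)$. Its minimum degree is at least $c-1$, so~\eqref{eq:euler} gives $c-1\le6M+6(h-2M)/N$. If $M\le h<2M$, then $c\le6M=H(M,h)$. If $h\ge2M$, then we may replace $N$ by $c$, and again $c\le H(M,h)$.

Now let $n:=H(M,h)$. Then $n^2-(6M+1)n-6(h-2M)\le0$, which is exactly~\eqref{eq:euler} for $K_n$. If $n$ is large, then $K_n$ embeds in $(S_1,\dots,S_M)$ by Theorem~\ref{thm:main}, and so equality holds in~\eqref{eq:heawood}. Any upper bound on $H(M,h)$ bounds both $M$ and $h$. Hence only finitely many tuples are excluded.

Finally, take two copies of the orientable surface of genus $g$. Then $H(2,4g)$ is the value in Conjecture~\ref{conj:JR}. Also,~\eqref{eq:euler} for $K_n$ reads $n^2-13n+24\le24g$, so Theorem~\ref{thm:main} gives Conjecture~\ref{conj:CJ}.
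\end{proof}

\begin{remark}
The recent work~\cite{DP} is needed only for the constant $3/4$. When $G=K_n$, we apply Theorem~\ref{thm:dec} only to graphs of minimum degree above $0.94n$. The earlier threshold $9/10$ from~\cite{GKLMO} then suffices.
\end{remark}

\section{Further Directions}

We have not estimated $n_0$, and Conjecture~\ref{conj:JR} remains open for a finite number of genera. Some exceptions to Corollary~\ref{cor:main} do occur, such as a single Klein bottle. It would be interesting to list them all.

Our results do not determine the chromatic number for $M$ spheres, where~\eqref{eq:heawood} does not apply. For $M\ge3$ it lies between $6M-2$ and $6M$. Corollary~\ref{cor:thick} shows that complete graphs only just fail to improve the lower bound: for large $M$, the graph $K_{6M-1}$ has thickness $M+1$, but deleting any one edge lowers this to $M$.

Finally, we do not know whether the term $\eps n$ can be removed from the minimum degree in Theorem~\ref{thm:main}. The stability theorems of~\cite{DP} are a natural starting point.

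\end{document}
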